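\documentclass[a4paper, oneside, 11pt]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\title{\textbf{A Furstenberg structure theorem for mean equicontinuous factor maps}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\let\epsilon=\varepsilon
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{theorem**}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\begin{document}
\maketitle

\begin{abstract}
By Furstenberg's structure theorem a minimal action is a tower of equicontinuous factor maps, if and only if it is distal. We prove the corresponding theorem for mean equicontinuous factor maps, for all countable amenable groups. Call a factor map essentially distal if the non-diagonal proximal pairs in its fibres form a null set for every invariant measure. We show that a factor map between minimal actions is essentially distal, if and only if after a topo-isomorphic extension it becomes a tower of mean equicontinuous factor maps. An equivalent condition is that every ergodic self-joining over the base has minimal support. The extension cannot be omitted. For an arbitrary factor map between minimal actions we identify the largest intermediate factor with this structure. Finally, we show that an ergodic transformation is measure distal, if and only if it has a strictly ergodic model that is essentially distal.
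\end{abstract}

\section{Introduction}\label{sec:introduction}

The structure theory of minimal actions begins with Furstenberg's theorem \cite{Fur63}. It states that the minimal actions which can be built from a point by equicontinuous extensions and inverse limits are exactly the distal ones. Thus the existence of a transfinite tower is decided by a condition on pairs of points.

For actions of amenable groups equicontinuity has an averaged version, \emph{mean equicontinuity}, which goes back to Fomin \cite{Fom51}. An action is mean equicontinuous, if and only if it is a topo-isomorphic extension of an equicontinuous action \cite{DG16,FGL22,LTY15}. Here a factor map is called \emph{topo-isomorphic} if it is a measure theoretic isomorphism for each invariant measure. Similar descriptions are now known for diam-mean equicontinuity (see \cite{Hau25}) and for multivariate mean equicontinuity \cite{BHJ,Liu26}, and the maximal mean equicontinuous factor is described in \cite{HL26}. All of these results concern a single extension of an equicontinuous action.

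Pointing to Furstenberg's theorem as the kind of result that relative notions make possible, Hauser \cite{Hau24} introduced \emph{mean equicontinuous factor maps}. He showed that between minimal actions such a map is a topo-isomorphic factor map followed by an equicontinuous one. He also showed that the class is not closed under composition. For example the Thue--Morse subshift is reached from a point in two mean equicontinuous steps, but not in one. This leads to the question that we answer in this article.
\begin{center}
\emph{Which minimal actions can be built from mean equicontinuous factor maps?}
\end{center}

The existing relatives of distality do not give the answer. Banach distality \cite{Hau24}, a variant of the mean distality of Ornstein and Weiss \cite{OW04}, fails for every topo-isomorphic factor map that is not a conjugacy. The PI actions of Ellis, Glasner and Shapiro \cite{EGS75} are obtained from towers in which arbitrary proximal steps are allowed. This class is far too large, since it contains Toeplitz subshifts of positive entropy. The right condition is that distality holds almost surely. Let $G$ be a countable amenable group. For a factor map $\pi\colon X\to Y$ let $R(\pi)$ be the set of pairs in a common fibre, $P(\pi)$ the set of proximal pairs in $R(\pi)$, and $\Delta_X$ the diagonal.

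\begin{definition}\label{def:essentiallyDistal}
A factor map $\pi\colon X\to Y$ is called \emph{essentially distal}, whenever
\[\lambda(P(\pi)\setminus\Delta_X)=0\]
for every invariant Borel probability measure $\lambda$ on $R(\pi)$. An action is called essentially distal if its factor map onto one point is.
\end{definition}

The name refers to \emph{essentially recurrent} points in the sense of Bergelson and Downarowicz \cite{BD08}. These are the points that return to each of their neighbourhoods along a set of positive upper Banach density. Our main result is the following. Towers are indexed by countable ordinals, with inverse limits taken at limit ordinals.

\begin{theorem**}{\ref{the:structure}}
For a factor map $\pi\colon X\to Y$ between minimal actions the following statements are equivalent.
\begin{itemize}
\item[(i)] $\pi$ is essentially distal.
\item[(ii)] Every ergodic measure on $R(\pi)$ has minimal support.
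\item[(iii)] Every essentially recurrent point of $R(\pi)$ is minimal.
\item[(iv)] There exist a minimal action $X^*$ and a topo-isomorphic factor map $\theta\colon X^*\to X$ such that $\pi\circ\theta$ is a tower of mean equicontinuous factor maps.
\item[(v)] There exist a minimal action $X^*$ and a factor map $\theta\colon X^*\to X$ such that $\pi\circ\theta$ is a tower of mean equicontinuous factor maps.
\end{itemize}
\end{theorem**}

To our knowledge this is new already if $G=\mathbb{Z}$ and $Y$ is a point. No invariant measure can distinguish $X^*$ from $X$. Nevertheless $\theta$ is needed: in Example \ref{exa:extensionNeeded} we give an essentially distal substitution subshift that is not itself a tower of mean equicontinuous factor maps.

The main work lies in the implication (i)$\Rightarrow$(iv). The classical method \cite{EGS75,Gla75,McM78,Vee77} alternates two moves. One passes to a proximal extension of the base, over which the factor map has a relatively invariant measure, and then uses this measure to find an equicontinuous extension. The proximal extension is found inside the space of measures on $X$. It need not be a factor of $X$, so a hypothesis on pairs in $X$ gives no direct information about it. We prove that it can be chosen topo-isomorphic (Theorem \ref{the:RIM}). For this we run the construction twice. The first run gives an auxiliary tower with uncontrolled proximal steps. We consider the measures on its top that are evenly spread along all of its equicontinuous steps, and show that any two invariant families of such measures can be coupled along proximal pairs. By essential distality the two families have the same image in $X$. These images supply the topo-isomorphic extensions for the second run.

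Theorem \ref{the:structure} also gives information about actions that are not essentially distal. In Theorem \ref{the:maximalFactor} we determine, for any factor map between minimal actions, the largest intermediate factor to which it applies. For $G=\mathbb{Z}$ we obtain a dichotomy (Corollary \ref{cor:dichotomy}): a minimal homeomorphism either has the structure in (iv), or has an ergodic self-joining under which almost every pair is Li--Yorke. In particular, (iv) holds for all minimal homeomorphisms without Li--Yorke pairs. These were known to be PI; see \cite{AAG08,BGKM02}.

Our last result shows that essential distality matches the ergodic theoretic notion of distality. Lindenstrauss \cite{Lin99} proved that every ergodic measure distal transformation has a minimal distal model (see also \cite{EK23}), but that a uniquely ergodic distal model need not exist. This obstruction disappears for mean equicontinuous towers.

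\begin{theorem**}{\ref{the:models}}
An ergodic transformation is measure distal, if and only if it is isomorphic to a strictly ergodic and essentially distal action of $\mathbb{Z}$. This action can be chosen to be a tower of mean equicontinuous factor maps.
\end{theorem**}

\section{Preliminaries}\label{sec:preliminaries}

Throughout, $G$ is a countable amenable group. We mostly use the notation of \cite{Hau24}, and refer to \cite{Aus88,Gla03} for background.

\subsection{Actions}

All actions are by homeomorphisms on non-empty compact metric spaces, and $d$ denotes the metric. We write $\M(X)$ for the space of Borel probability measures with the weak*-topology and the induced action. The invariant and the ergodic measures form the sets $\M_G(X)$ and $\M_G^e(X)$. A point is \emph{minimal} if its orbit closure is minimal. A pair is \emph{proximal} if $\check{d}(x,x'):=\inf_{g\in G}d(g.x,g.x')$ vanishes, i.e.\ if its orbit closure meets $\Delta_X$. The proximal pairs form an invariant Borel set $P$.

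If $\mu$ is ergodic, then almost every point has orbit closure $\supp\mu$, and along a suitable F\o lner sequence almost every point is generic for $\mu$ \cite[Theorem 2.4]{FGL22}. A point $x$ is \emph{essentially recurrent} if for every neighbourhood $U$ of $x$ the set $\{g\in G;\,g.x\in U\}$ has positive upper density along some F\o lner sequence.

\begin{remark}\label{rem:essentialRecurrence}
The support of an ergodic measure is the orbit closure of an essentially recurrent point, namely of any generic point in the support. Conversely, let $x$ be essentially recurrent and $(U_n)_{n\geq1}$ a base of closed neighbourhoods of $x$. Limits of averages along the orbit of $x$ give $\mu_n\in\M_G(\overline{G.x})$ with $\mu_n(U_n)>0$. Hence $\overline{G.x}$ is the support of the invariant measure $\sum_n2^{-n}\mu_n$.
\end{remark}

Every action extends to the compact right topological semigroup $\beta G$. This extension commutes with continuous equivariant maps, and $\beta G.x=\overline{G.x}$. In any closed subsemigroup of $\beta G$ each left ideal contains a minimal left ideal, and minimal left ideals are closed. Every non-empty closed subsemigroup contains an idempotent. If $u$ is an idempotent, then $(x,u.x)$ is proximal. If $p$ lies in a minimal left ideal of $\beta G$, then $p.x$ is minimal. See \cite{Aus88,HS12}.

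\subsection{Factor maps}

For a factor map $\pi\colon X\to Y$ we write $\hat{\pi}:=\pi\times\pi$. By amenability every invariant (ergodic) measure on $Y$ lifts to an invariant (ergodic) measure on $X$. Moreover $\supp\pi_*\mu=\pi(\supp\mu)$. Given a second factor map $Z\to Y$, the \emph{fibre product} $X\times_YZ$ consists of all $(x,z)$ whose coordinates have the same image in $Y$.

The map $\pi$ is \emph{proximal} if $P(\pi)=R(\pi)$, and \emph{distal} if $P(\pi)=\Delta_X$. It is \emph{equicontinuous} if for each $\epsilon>0$ there is $\delta>0$ such that $\sup_gd(g.x,g.x')<\epsilon$ for all $(x,x')\in R(\pi)$ with $d(x,x')<\delta$. Equicontinuous factor maps are distal, and in a distal extension of a minimal action all points are minimal.

\begin{lemma}\label{lem:proximal}
Let $\phi\colon W\to Z$ be a proximal factor map.
\begin{itemize}
\item[(i)] If $\hat{\phi}(w,w')$ is proximal, then so is $(w,w')$. Consequently compositions of proximal factor maps are proximal, and $\hat{\phi}$ is proximal.
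\item[(ii)] Each minimal subset of $Z$ is the image of exactly one minimal subset of $W$.
\end{itemize}
Furthermore, a pair in an inverse limit is proximal whenever all its projections are proximal.
\end{lemma}
\begin{proof}
In (i) the orbit closure of $(w,w')$ meets $R(\phi)$ and hence $\Delta_W$. Note also that $\hat\phi=(\phi\times\mathrm{id})\circ(\mathrm{id}\times\phi)$. In (ii) existence is clear. Two minimal sets with the same image contain the two coordinates of a proximal pair, so they intersect and coincide. In the last statement the orbit closure of the pair meets the fibre relation of every projection. These closed sets decrease to the diagonal, and the claim follows by compactness.
\end{proof}

The map $\pi$ is \emph{topo-isomorphic} if for each $\mu\in\M_G(X)$ it is injective on a Borel set of full $\mu$-measure. We will use the following well known reformulation; compare the proof of \cite[Theorem 8.1]{Hau24}.

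\begin{lemma}\label{lem:topoIso}
A factor map $\pi\colon X\to Y$ is topo-isomorphic, if and only if every $\lambda\in\M_G(R(\pi))$ is carried by $\Delta_X$. In this case $\pi$ is proximal.
\end{lemma}
\begin{proof}
Let $\lambda\in\M_G(R(\pi))$. If $\pi$ is injective on a set of full measure for the average of the marginals of $\lambda$, then $\lambda(\Delta_X)=1$. Conversely, disintegrate $\mu\in\M_G(X)$ as $\int\mu_y\,d\nu(y)$ over $\nu=\pi_*\mu$. If $\int\mu_y\times\mu_y\,d\nu(y)$ is carried by $\Delta_X$, then almost all $\mu_y$ are point masses, so $\pi$ is injective on a set of full measure. Finally, each orbit closure in $R(\pi)$ carries an invariant measure and therefore meets $\Delta_X$.
\end{proof}

\subsection{Mean equicontinuity and towers}

The \emph{Weyl pseudometric} is
\[D(x,x'):=\sup_{(F_n)}\limsup_{n\to\infty}\frac{1}{|F_n|}\sum_{g\in F_n}d(g.x,g.x'),\]
where $(F_n)$ ranges over the F\o lner sequences. Following \cite{Hau24}, a factor map $\pi$ is \emph{mean equicontinuous} if for every convergent sequence $(x_n,x_n')\to(x,x')$ in $R(\pi)$ we have $D(x_n,x_n')\to0$ exactly when $D(x,x')=0$. We only need the following two properties.

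\begin{theorem}[{\cite[Corollary 8.2, Theorems 9.1 and 10.1]{Hau24}}]\label{the:Hauser}
Topo-isomorphic factor maps and equicontinuous factor maps are mean equicontinuous. Every mean equicontinuous factor map between minimal actions has the form $\psi\circ\phi$, where $\phi$ is topo-isomorphic and $\psi$ is equicontinuous.
\end{theorem}

A factor map $\pi\colon X\to Y$ is a \emph{tower} of factor maps from a given class if there are a countable ordinal $\eta$ and an inverse system of actions and factor maps $(X_\alpha)_{\alpha\leq\eta}$ such that
\begin{itemize}
\item $X_0=Y$, $X_\eta=X$, and the map $X_\eta\to X_0$ is $\pi$,
\item each \emph{step} $X_{\alpha+1}\to X_\alpha$ belongs to the class, and
\item $X_\alpha=\varprojlim_{\beta<\alpha}X_\beta$ for each limit ordinal $\alpha\leq\eta$.
\end{itemize}
An action is a tower if its factor map onto one point is. By Theorem \ref{the:Hauser}, a factor map between minimal actions is a tower of mean equicontinuous factor maps, if and only if it is a tower in which each step is topo-isomorphic or equicontinuous.

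\section{Essential distality}\label{sec:essentialDistality}

We call $\lambda\in\M_G(X^2)$ \emph{proximal} if $\lambda(P)=1$. Images of proximal measures under maps $\hat\phi$ are proximal, and so are almost all ergodic components of a proximal measure. An ergodic measure is proximal, if and only if its support meets $\Delta_X$. Conditioning on the invariant set $P(\pi)\setminus\Delta_X$ shows that $\pi$ is essentially distal, if and only if every proximal $\lambda\in\M_G(R(\pi))$ is carried by $\Delta_X$.

\begin{proposition}\label{pro:basic}
\begin{itemize}
\item[(i)] Distal factor maps are essentially distal. A factor map is topo-isomorphic, if and only if it is essentially distal and proximal.
\item[(ii)] Towers, and in particular compositions, of essentially distal factor maps are essentially distal.
\item[(iii)] If $\psi\circ\phi$ is essentially distal, then so is $\phi$.
\item[(iv)] Let $\pi\colon X\to Y$ be essentially distal and $Z\to Y$ a factor map. If a closed invariant set $W\subseteq X\times_YZ$ projects onto $Z$, then $W\to Z$ is essentially distal.
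\end{itemize}
\end{proposition}
\begin{proof}
Statement (i) follows from the definitions and Lemma \ref{lem:topoIso}, and (iii) follows from $R(\phi)\subseteq R(\psi\circ\phi)$. For (ii) consider a proximal measure on the fibre relation of the tower. By transfinite induction its image in $X_\alpha^2$ is carried by the diagonal for every $\alpha$. For (iv) push a proximal measure forward to $R(\pi)$ by the map $((x,z),(x',z))\mapsto(x,x')$.
\end{proof}

We next relate essential distality to the supports of ergodic measures. The use of idempotents is modelled on the theory of semi-distal actions in \cite{AAG08}. The following lemma provides idempotents that are adapted to a measure.

\begin{lemma}\label{lem:idempotent}
Let $\sigma\in\M_G^e(S)$ and $s\in S$ with $\overline{G.s}=\supp\sigma$. There exists an idempotent $u\in\beta G$ with $u.s=s$ and the following property. If $\rho\colon W\to S$ is a factor map and $w\in\rho^{-1}(s)$ satisfies $u.w=w$, then $\overline{G.w}$ is the support of an ergodic lift of $\sigma$.
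\end{lemma}
\begin{proof}
Let $L$ be a minimal left ideal of the closed subsemigroup $E:=\{p\in\beta G;\,p.s=s\}$ and let $u\in L$ be an idempotent. Given $w$, the set $\overline{G.w}$ is mapped onto $\supp\sigma$ and thus carries an ergodic lift $\tau$ of $\sigma$. Since $\supp\tau$ is also mapped onto $\supp\sigma$, it contains a point $p.w$ with $p\in E$. As $pu\in L$, we have $Epu=L$ and find $q\in E$ with $qpu=u$. Hence $w=qpu.w=q.(p.w)\in\supp\tau$.
\end{proof}

The next result is a version of the Auslander--Ellis theorem in which the proximal pair is seen by an invariant measure.

\begin{proposition}\label{pro:AuslanderEllis}
Let $\rho\colon W\to Z$ be a factor map onto a minimal action. Let $\sigma\in\M_G^e(W)$ and $w\in W$ with $\overline{G.w}=\supp\sigma$. Then there is a minimal point $w'\in W$ such that $(w,w')$ lies in the support of a proximal measure in $\M_G(R(\rho))$.
\end{proposition}
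\begin{proof}
Choose $u$ for $\sigma$ and $w$ by Lemma \ref{lem:idempotent}. It fixes $z:=\rho(w)$. Let $I\subseteq\beta G\,u$ be a minimal left ideal of $\beta G$. Since $Z$ is minimal we have $I.z=Z$, so the closed subsemigroup $\{p\in I;\,p.z=z\}$ is non-empty and contains an idempotent $v_0$. From $v_0u=v_0$ we see that $v:=uv_0\in I$ is an idempotent. It satisfies $uv=v$ and $v.z=z$. Thus $w':=v.w$ is minimal, and $(w,w')$ is a proximal pair in $R(\rho)$ that is fixed by $u$. By Lemma \ref{lem:idempotent}, applied to the first projection $R(\rho)\to W$, its orbit closure is the support of an ergodic measure. This support meets $\Delta_W$, so the measure is proximal.
\end{proof}

\begin{theorem}\label{the:minimalSupport}
Let $\pi\colon X\to Y$ be a factor map onto a minimal action.
\begin{itemize}
\item[(i)] If $\pi$ is essentially distal, then every ergodic measure on $X$ has minimal support.
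\item[(ii)] $\pi$ is essentially distal, if and only if every ergodic measure on $R(\pi)$ has minimal support.
\item[(iii)] If $\pi=\psi\circ\phi$ is essentially distal, then so is $\psi$.
\end{itemize}
\end{theorem}
\begin{proof}
'(i)': Apply Proposition \ref{pro:AuslanderEllis} to $\pi$. Essential distality forces $w=w'$.\\
'(ii)': If $\pi$ is essentially distal, then so is $R(\pi)=X\times_YX\to X\to Y$ by Proposition \ref{pro:basic}, and (i) applies. Conversely, a minimal set that meets $\Delta_X$ is contained in $\Delta_X$. So under the condition on supports all ergodic proximal measures on $R(\pi)$ are carried by $\Delta_X$, and the ergodic decomposition extends this to all proximal measures.\\
'(iii)': An ergodic measure on $R(\psi)$ lifts to an ergodic measure on $R(\pi)$. Its support is therefore the image of a minimal set, and (ii) applies.
\end{proof}

\section{Some tools concerning relatively invariant measures}\label{sec:RIM}

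For a factor map $\pi\colon X\to Y$ let $\M(\pi)$ be the set of all $m\in\M(X)$ that are carried by a single fibre. This set is closed and invariant, and sending $m$ to the point $y$ with $\pi_*m=\delta_y$ defines a factor map $\M(\pi)\to Y$. A \emph{relatively invariant measure (RIM)} for $\pi$ is a continuous equivariant section $y\mapsto m_y$ of this map. The notion and the following lemma are due to Glasner \cite{Gla75}. We include the short proof.

\begin{lemma}\label{lem:Glasner}
For any factor map $\pi\colon X\to Y$ between minimal actions there is a minimal set $Y'\subseteq\M(\pi)$ such that $Y'\to Y$ is proximal.
\end{lemma}
\begin{proof}
By Zorn's lemma there is a minimal element $C$ among the non-empty closed invariant subsets of $\M(\pi)$ whose fibres $C_y$ over $Y$ are convex. It suffices to show that $C\to Y$ is proximal. Let $m,m'\in C_y$ and let $A$ be the orbit closure of $(m+m')/2$. The barycentres of the probability measures on single fibres of $A$ form a non-empty closed invariant subset of $C$ with convex fibres. This subset equals $C$, so $C_y$ is the closed convex hull of $A_y$. By Milman's theorem $A_y$ contains an extreme point $e$ of $C_y$. Choose $g_n\in G$ with $g_n.(m+m')/2\to e$. All cluster points of $g_n.m$ and $g_n.m'$ lie in $C_y$, and extremality gives $g_n.m\to e$ and $g_n.m'\to e$.
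\end{proof}

\begin{lemma}\label{lem:baseChange}
Let $\pi\colon X\to Y$ be an essentially distal factor map between minimal actions, and let $Y'\subseteq\M(\pi)$ be minimal and proximal over $Y$. Then $X\times_YY'$ has a unique minimal subset $X'$. The projection $X'\to X$ is proximal, and the projection $X'\to Y'$ is essentially distal and has a RIM.
\end{lemma}
\begin{proof}
The map $X\times_YY'\to X$ is proximal, so $X'$ is unique by Lemma \ref{lem:proximal}. The maps $X\times_YY'\to Y'$ and $X'\to Y'$ are essentially distal by Proposition \ref{pro:basic}. By Theorem \ref{the:minimalSupport}(i) every invariant measure on $X\times_YY'$ is carried by $X'$. This applies to $\int m\times\delta_m\,d\nu(m)$ for $\nu\in\M_G(Y')$. Hence the closed invariant set $\{m\in Y';\,(m\times\delta_m)(X')=1\}$ is non-empty and equals $Y'$. Thus $m\mapsto m\times\delta_m$ is a RIM for $X'\to Y'$.
\end{proof}

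The pseudometrics in the next proof are those of McMahon \cite{McM78}.

\begin{proposition}\label{pro:McMahon}
Let $\pi\colon X\to Y$ be an essentially distal factor map between minimal actions that has a RIM and is not a conjugacy. Then $\pi=\psi\circ\phi$ for factor maps $\phi$ and $\psi$, where $\psi$ is equicontinuous, has a RIM and is not a conjugacy.
\end{proposition}
\begin{proof}
Let $(m_y)$ be a RIM. For a closed invariant set $W\subseteq R(\pi)$ we write $W[x]:=\{x';\,(x,x')\in W\}$. The function $x\mapsto m_{\pi(x)}(W[x])=(\delta_x\times m_{\pi(x)})(W)$ is upper semicontinuous and invariant. By minimality it is a constant $c(W)$. In the same way
\[m_{\pi(x)}(W[x]\cup W[x'])\qquad\text{and}\qquad m_{\pi(x)}(W[x]\cap W[x'])\]
are upper semicontinuous and invariant functions of $(x,x')\in R(\pi)$. Their sum is $2c(W)$, so both are continuous. Their difference
\[d_W(x,x'):=m_{\pi(x)}(W[x]\mathbin{\triangle}W[x'])\]
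is therefore continuous and invariant, and it is a pseudometric on each fibre. Its zero set is a closed invariant equivalence relation. Let $\phi\colon X\to Z$ be the quotient map and $\psi\colon Z\to Y$ the induced map. Then $d_W$ descends to a continuous invariant function on $R(\psi)$ that vanishes exactly on $\Delta_Z$. By compactness $\psi$ is equicontinuous, and $(\phi_*m_y)$ is a RIM for $\psi$. It remains to find $W$ with $d_W\not\equiv0$.

Assume that $d_W\equiv0$ for all $W$. Then for each $y$ the indicator function of $W$ agrees $m_y\times m_y$-almost everywhere with a function of the second coordinate. Considering the reflection of $W$, it also agrees almost everywhere with a function of the first coordinate. Thus it is almost everywhere constant, and $c(W)=(m_y\times m_y)(W)\in\{0,1\}$.

Let $\nu\in\M_G(Y)$ and $\lambda:=\int m_y\times m_y\,d\nu(y)\in\M_G(R(\pi))$. We have shown that every closed invariant set has $\lambda$-measure $0$ or $1$. Hence $\lambda(G.U)=1$ for each open $U$ with $\lambda(U)>0$, and so $\lambda$-almost every point has orbit closure $\supp\lambda$. It follows that some ergodic component of $\lambda$ has the same support as $\lambda$. By Theorem \ref{the:minimalSupport} this support is minimal. For almost every $y$ it contains $(\supp m_y)^2$. It therefore meets $\Delta_X$ and is contained in $\Delta_X$. So $m_y$ is a point mass for some $y$, and by minimality for all $y$. This yields a continuous equivariant section of $\pi$, whose image is $X$ by minimality. Then $\pi$ is a conjugacy, a contradiction.
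\end{proof}

\section{Constructing towers}\label{sec:towers}

The following construction follows the scheme of \cite{EGS75,Vee77}. We will apply it twice, with different classes $\mathcal{P}$. By Lemma \ref{lem:Glasner} its hypothesis holds for the class of all proximal factor maps.

\begin{proposition}\label{pro:tower}
Let $\mathcal{P}$ be a class of proximal factor maps. Assume that for every essentially distal factor map $\pi\colon X\to Y$ between minimal actions there is a minimal set $Y'\subseteq\M(\pi)$ such that $Y'\to Y$ belongs to $\mathcal{P}$. Then for every such $\pi$ there are a countable ordinal $\eta$, a tower of minimal actions
\[Y=Y_0\leftarrow Y_0'\leftarrow Y_1\leftarrow Y_1'\leftarrow\dots\leftarrow Y_\alpha\leftarrow Y_\alpha'\leftarrow Y_{\alpha+1}\leftarrow\dots\leftarrow Y_\eta\]
and a proximal factor map $\theta\colon Y_\eta\to X$ such that
\begin{itemize}
\item[(i)] $\pi\circ\theta$ is the map $Y_\eta\to Y$ of the tower,
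\item[(ii)] each $Y_\alpha'\to Y_\alpha$ belongs to $\mathcal{P}$, and
\item[(iii)] each $Y_{\alpha+1}\to Y_\alpha'$ is equicontinuous and has a RIM.
\end{itemize}
\end{proposition}
\begin{proof}
Together with the tower we construct an inverse system of minimal actions $X_\alpha$ and compatible factor maps $\xi_\alpha\colon X_\alpha\to X$ and $\pi_\alpha\colon X_\alpha\to Y_\alpha$. We require that $\xi_\alpha$ is proximal and that $(\xi_\alpha,\pi_\alpha)$ embeds $X_\alpha$ into $X\times_YY_\alpha$. By Proposition \ref{pro:basic}(iv) each $\pi_\alpha$ is then essentially distal. We start with $X_0:=X$ and $\pi_0:=\pi$. At countable limit ordinals we take inverse limits, which preserves the requirements by Lemma \ref{lem:proximal}.

Suppose that $\pi_\alpha$ is constructed. If it is a conjugacy, we stop and set $\eta:=\alpha$ and $\theta:=\xi_\alpha\circ\pi_\alpha^{-1}$. Otherwise choose $Y_\alpha'\subseteq\M(\pi_\alpha)$ by the hypothesis, and let $X_{\alpha+1}$ be the minimal subset of $X_\alpha\times_{Y_\alpha}Y_\alpha'$. By Lemma \ref{lem:baseChange} the map $X_{\alpha+1}\to X_\alpha$ is proximal, and $X_{\alpha+1}\to Y_\alpha'$ is essentially distal and has a RIM. If the latter map is a conjugacy, we put $Y_{\alpha+1}:=Y_\alpha'$, and the construction stops at $\alpha+1$. If not, Proposition \ref{pro:McMahon} decomposes it as
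\[X_{\alpha+1}\xrightarrow{\ \pi_{\alpha+1}\ }Y_{\alpha+1}\longrightarrow Y_\alpha',\]
where the second map is as in (iii) and is not a conjugacy. In both cases the requirements hold at $\alpha+1$.

Assume that the construction does not stop at a countable ordinal. The closed sets $R_\alpha:=\hat{\xi}_\alpha(R(\pi_\alpha))\subseteq X^2$ decrease. As $X^2$ is second countable, $R_\alpha=R_{\alpha+1}$ for some countable $\alpha$. Choose two distinct points in a fibre of $Y_{\alpha+1}\to Y_\alpha'$, lift them to a pair in $X_{\alpha+1}^2$, and let $M$ be a minimal subset of its orbit closure. Since $Y_{\alpha+1}\to Y_\alpha'$ is distal, $M$ is disjoint from $R(\pi_{\alpha+1})$. The two coordinates of any point of $M$ have the same image in $Y_\alpha$, so $\hat{\xi}_{\alpha+1}(M)\subseteq R_\alpha=R_{\alpha+1}$. Hence $\hat{\xi}_{\alpha+1}(M)$ is also the image of a minimal subset of $R(\pi_{\alpha+1})$. Since $\hat{\xi}_{\alpha+1}$ is proximal, this contradicts Lemma \ref{lem:proximal}(ii).
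\end{proof}

\section{Relatively invariant measures and topo-isomorphy}\label{sec:coupling}

In this section we show that the hypothesis of Proposition \ref{pro:tower} holds for the class of topo-isomorphic factor maps. We first lift proximal measures through an equicontinuous factor map while prescribing the marginals. A \emph{coupling} of two probability measures is a measure on the product with these marginals.

\begin{lemma}\label{lem:coupling}
Let $\psi\colon Z\to Y$ be an equicontinuous factor map with a RIM $(h_y)$, and let $\lambda\in\M_G(Y^2)$ be proximal. There is a measurable map $(a,b)\mapsto\kappa_{a,b}\in\M(Z^2)$ such that for $\lambda$-almost every $(a,b)$ the measure $\kappa_{a,b}$ is a coupling of $h_a$ and $h_b$, is carried by the proximal pairs, and satisfies $g.\kappa_{a,b}=\kappa_{g.a,g.b}$ for all $g\in G$.
\end{lemma}
\begin{proof}
Let $\mathcal{K}\subseteq\M(Z^2)$ consist of all couplings of $h_a$ and $h_b$, where $(a,b)$ ranges over $Y^2$. This set is closed and invariant, and $r(\kappa):=(a,b)$ defines a factor map $r\colon\mathcal{K}\to Y^2$.

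The map $r$ is equicontinuous. Indeed, given $\epsilon>0$ choose $\delta\leq\epsilon$ according to the equicontinuity of $\hat{\psi}$, and write $A^\delta$ for the open $\delta$-neighbourhood of $A$. Two measures $\kappa,\kappa'$ with $r(\kappa)=r(\kappa')$ are carried by the same fibre of $\hat{\psi}$. So if $\kappa(A)\leq\kappa'(A^\delta)+\delta$ for all Borel sets $A$, then $g.\kappa(A)\leq g.\kappa'(A^\epsilon)+\epsilon$ for all $A$ and all $g\in G$. This is equicontinuity with respect to the Prokhorov metric.

Consider the continuous function $\ell(\kappa):=\int d(z,z')\,d\kappa(z,z')$ and the Borel set
\[\mathcal{K}_0:=\Big\{\kappa\in\mathcal{K};\,\inf_{g\in G}\ell(g.\kappa)=0\Big\}.\]
Whether $\kappa$ belongs to $\mathcal{K}_0$ depends only on its orbit closure. Every $\kappa\in\mathcal{K}_0$ satisfies $\int\check{d}\,d\kappa=0$ and is thus carried by the proximal pairs.

We claim that every proximal pair $(a,b)\in Y^2$ lies in $r(\mathcal{K}_0)$. Choose $g_n\in G$ and $y\in Y$ with $g_n.(a,b)\to(y,y)$. Both $h_{g_n.a}$ and $h_{g_n.b}$ converge to $h_y$, so their Wasserstein distance tends to $0$. This means that they have couplings $\kappa_n$ with $\ell(\kappa_n)\to0$. Along a subsequence the measures $g_n^{-1}.\kappa_n\in r^{-1}(a,b)$ converge to some $\kappa$. By the equicontinuity of $r$ the distance between $g_n.\kappa$ and $\kappa_n$ tends to $0$ along this subsequence. Hence $\kappa\in\mathcal{K}_0$, which proves the claim.

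We next find $\Lambda\in\M_G(\mathcal{K})$ with $r_*\Lambda=\lambda$ and $\Lambda(\mathcal{K}_0)=1$. Assume first that $\lambda$ is ergodic. Choose a proximal pair $(a,b)$ with orbit closure $\supp\lambda$, an idempotent $u$ for this pair as in Lemma \ref{lem:idempotent}, and $\kappa\in\mathcal{K}_0\cap r^{-1}(a,b)$. The points $\kappa$ and $u.\kappa$ are proximal and lie in one fibre of the distal map $r$, so they agree. By Lemma \ref{lem:idempotent} the set $\overline{G.\kappa}$ is the support of an ergodic lift $\Lambda$ of $\lambda$. Since $\Lambda$-almost every point has the same orbit closure as $\kappa$, we have $\Lambda(\mathcal{K}_0)=1$.

For general $\lambda$ note that $\{\Lambda\in\M_G(\mathcal{K});\,\Lambda(\mathcal{K}_0)=1\}$ is a Borel set whose image under the continuous map $r_*$ contains all ergodic proximal measures. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Kec95} the restriction of $r_*$ to this set has a universally measurable right inverse on its image. Integrating this inverse over the ergodic decomposition of $\lambda$ gives the desired $\Lambda$.

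Finally, disintegrate $\Lambda=\int\Lambda_{a,b}\,d\lambda(a,b)$ along $r$ and let $\kappa_{a,b}$ be the barycentre of $\Lambda_{a,b}$. Almost surely $\Lambda_{a,b}$ is carried by $\mathcal{K}_0\cap r^{-1}(a,b)$, which gives the first two properties. The third follows from the uniqueness of the disintegration.
\end{proof}

The measures used in the next proof are built by lifting along a tower, as in Furstenberg's construction of an invariant measure for a distal action \cite{Fur63}. At the proximal steps this involves arbitrary choices. The point is that after projecting to $X$ these choices almost surely do not matter.

\begin{theorem}\label{the:RIM}
For any essentially distal factor map $\pi\colon X\to Y$ between minimal actions there is a minimal set $Y'\subseteq\M(\pi)$ such that $Y'\to Y$ is topo-isomorphic.
\end{theorem}
\begin{proof}
Apply Proposition \ref{pro:tower} with the class of all proximal factor maps. We obtain a tower with levels $Y_\alpha$ and $Y_\alpha'$, a factor map $\theta\colon Y_\eta\to X$, and a RIM $(h^\alpha_a)_{a\in Y_\alpha'}$ for each step $Y_{\alpha+1}\to Y_\alpha'$. For $m\in\M(Y_\eta)$ and a level $V$ of the tower let $m_V$ be the image of $m$ in $V$. We define
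\[\mathcal{H}:=\Big\{m\in\M(\pi\circ\theta);\ m_{Y_{\alpha+1}}=\int h_a^\alpha\,dm_{Y_\alpha'}(a)\text{ for all }\alpha<\eta\Big\}.\]
Since RIMs are continuous and equivariant, $\mathcal{H}$ is closed and invariant. It is also non-empty. To see this, start with a point mass on $Y$, lift it arbitrarily through the steps $Y_\alpha'\to Y_\alpha$, use the displayed formula at the other steps, and take inverse limits of measures at limit ordinals.

Let $Y'$ be a minimal subset of $\theta_*(\mathcal{H})\subseteq\M(\pi)$. Every invariant measure on $Y'\times_YY'$ is the image of an invariant measure on $\Omega:=\mathcal{H}\times_Y\mathcal{H}$. We fix $\sigma\in\M_G(\Omega)$. By Lemma \ref{lem:topoIso} it suffices to show that
\begin{equation}\label{equ:goal}
\theta_*m^1=\theta_*m^2\quad\text{for $\sigma$-almost every }\omega=(m^1,m^2)\in\Omega.
\end{equation}
For each level $V$ and $i=1,2$ consider the invariant measure
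\[\mu_V^i:=\int\delta_\omega\times m_V^i\,d\sigma(\omega)\]
on $\Omega\times V$. By transfinite recursion we construct measures $\lambda_V\in\M_G(\Omega\times V\times V)$, each projecting to the previous ones, such that
\begin{itemize}
\item[(a)] the maps $(\omega,a,b)\mapsto(\omega,a)$ and $(\omega,a,b)\mapsto(\omega,b)$ send $\lambda_V$ to $\mu_V^1$ and $\mu_V^2$, respectively, and
\item[(b)] $(a,b)$ is proximal for $\lambda_V$-almost every $(\omega,a,b)$.
\end{itemize}
For $V=Y$ we take the image of $\sigma$ under $\omega\mapsto(\omega,y,y)$, where $y\in Y$ is the point below $\omega$.

\emph{Proximal steps.} Let $V=Y_\alpha$ and $V'=Y_\alpha'$. Disintegrating $\mu^i_{V'}$ over $\mu^i_V$ gives, for $\mu_V^i$-almost every $(\omega,a)$, a measure $\mu^i_{\omega,a}$ on the fibre of $V'$ over $a$. These measures depend equivariantly on $(\omega,a)$. By (a) the measure
\[\lambda_{V'}:=\int\delta_\omega\times\mu^1_{\omega,a}\times\mu^2_{\omega,b}\,d\lambda_V(\omega,a,b)\]
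is well defined. It is invariant, projects to $\lambda_V$ and satisfies (a). It satisfies (b) by Lemma \ref{lem:proximal}(i).

\emph{Equicontinuous steps.} Let $V=Y_\alpha'$ and $V'=Y_{\alpha+1}$. By (b) the image of $\lambda_V$ in $V^2$ is proximal. Let $\kappa_{a,b}$ be the couplings of $h_a^\alpha$ and $h_b^\alpha$ that Lemma \ref{lem:coupling} provides for this image, and set
\[\lambda_{V'}:=\int\delta_\omega\times\kappa_{a,b}\,d\lambda_V(\omega,a,b).\]
This measure is invariant, projects to $\lambda_V$ and satisfies (b). Its two images in $\Omega\times V'$ are $\int\delta_\omega\times h_a^\alpha\,d\mu_V^i(\omega,a)$ for $i=1,2$. By the definition of $\mathcal{H}$ these equal $\mu^i_{V'}$, so (a) holds.

\emph{Limit ordinals.} Here we take the inverse limit of the previous measures. It satisfies (a), because a measure on an inverse limit is determined by its projections. As there are only countably many previous levels, (b) follows from the last statement of Lemma \ref{lem:proximal}.

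Now let $V=Y_\eta$. By (a), for $\lambda_V$-almost every $(\omega,a,b)$ both $a$ and $b$ lie over the point of $Y$ below $\omega$. Together with (b) this shows that $(\omega,a,b)\mapsto(\theta(a),\theta(b))$ sends $\lambda_V$ to a proximal measure in $\M_G(R(\pi))$. Since $\pi$ is essentially distal, we have $\theta(a)=\theta(b)$ almost surely. Using (a) once more we obtain
\[\int\delta_\omega\times\theta_*m^1\,d\sigma(\omega)=\int\delta_\omega\times\theta_*m^2\,d\sigma(\omega),\]
and \eqref{equ:goal} follows from the uniqueness of the disintegration.
\end{proof}

\section{Characterizations of essential distality}\label{sec:characterizations}

\subsection{The structure theorem}

\begin{theorem}\label{the:structure}
For a factor map $\pi\colon X\to Y$ between minimal actions the following statements are equivalent.
\begin{itemize}
\item[(i)] $\pi$ is essentially distal.
\item[(ii)] Every ergodic measure on $R(\pi)$ has minimal support.
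\item[(iii)] Every essentially recurrent point of $R(\pi)$ is minimal.
\item[(iv)] There exist a minimal action $X^*$ and a topo-isomorphic factor map $\theta\colon X^*\to X$ such that $\pi\circ\theta$ is a tower of mean equicontinuous factor maps.
\item[(v)] There exist a minimal action $X^*$ and a factor map $\theta\colon X^*\to X$ such that $\pi\circ\theta$ is a tower of mean equicontinuous factor maps.
\end{itemize}
\end{theorem}
\begin{proof}
Statements (i) and (ii) are equivalent by Theorem \ref{the:minimalSupport}.\\
'(i)$\Rightarrow$(iv)': By Theorem \ref{the:RIM} we may apply Proposition \ref{pro:tower} with the class of topo-isomorphic factor maps. We obtain a minimal action $X^*:=Y_\eta$ and a proximal factor map $\theta\colon X^*\to X$ such that $\pi\circ\theta$ is a tower whose steps are topo-isomorphic or equicontinuous. These steps are mean equicontinuous by Theorem \ref{the:Hauser}. By Proposition \ref{pro:basic} the map $\pi\circ\theta$ is essentially distal, and hence so is $\theta$. Being also proximal, $\theta$ is topo-isomorphic.\\
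'(iv)$\Rightarrow$(v)': This is immediate.\\
'(v)$\Rightarrow$(iii)': Write $\pi\circ\theta$ as a tower $(X_\alpha)_{\alpha\leq\eta}$ whose steps are topo-isomorphic or equicontinuous. Let $w\in R(\pi)$ be essentially recurrent. By Remark \ref{rem:essentialRecurrence} its orbit closure $W$ is the support of an invariant measure $\lambda$. By Zorn's lemma there is a closed invariant set $W^*\subseteq R(\pi\circ\theta)$ that is minimal subject to $\hat{\theta}(W^*)=W$. Then every preimage of $w$ in $W^*$ has a dense orbit in $W^*$, and every invariant lift of $\lambda$ to $W^*$ has full support. Thus the image $W_\alpha$ of $W^*$ in $X_\alpha^2$ also has a dense orbit and a fully supported invariant measure.

We show by induction that $W_\alpha$ is minimal. This holds for $W_0=\Delta_Y$ and passes to inverse limits. Assume that $W_\alpha$ is minimal. If $X_{\alpha+1}\to X_\alpha$ is equicontinuous, then $W_{\alpha+1}\to W_\alpha$ is distal. So all points of $W_{\alpha+1}$ are minimal, and one of them has a dense orbit. If $X_{\alpha+1}\to X_\alpha$ is topo-isomorphic, then so is $W_{\alpha+1}\to W_\alpha$, by Lemma \ref{lem:topoIso} applied in each coordinate. In this case $W_{\alpha+1}$ has a unique minimal subset by Lemma \ref{lem:proximal}(ii). This subset carries all invariant measures by Theorem \ref{the:minimalSupport}(i), so it equals $W_{\alpha+1}$. We conclude that $W^*$ is minimal, and hence so is $W$.\\
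'(iii)$\Rightarrow$(ii)': This follows from Remark \ref{rem:essentialRecurrence}.
\end{proof}

\begin{corollary}\label{cor:dichotomy}
For a minimal homeomorphism $T$ of $X$ exactly one of the following statements holds.
\begin{itemize}
\item[(i)] $X$ has a minimal topo-isomorphic extension that is a tower of mean equicontinuous factor maps.
\item[(ii)] There is an ergodic measure on $X^2$ such that almost every pair $(x,x')$ satisfies
\[\liminf_{n\to\infty}d(T^nx,T^nx')=0\qquad\text{and}\qquad\lim_{N\to\infty}\frac1N\sum_{n=1}^Nd(T^nx,T^nx')>0.\]
\end{itemize}
In particular, (i) holds if $T$ has no Li--Yorke pairs.
\end{corollary}
\begin{proof}
By the ergodic theorem (ii) says that some ergodic proximal measure is not carried by $\Delta_X$. This means that $X$ is not essentially distal.
\end{proof}

\subsection{The maximal essentially distal factor}

The next theorem identifies the part of an arbitrary factor map that is described by Theorem \ref{the:structure}.

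\begin{theorem}\label{the:maximalFactor}
Let $\pi\colon X\to Y$ be a factor map between minimal actions. Let $R$ be the smallest closed invariant equivalence relation that contains the supports of all proximal measures in $\M_G(R(\pi))$. For factor maps with $\pi=\psi\circ\phi$ we have that $\psi$ is essentially distal, if and only if $R\subseteq R(\phi)$. In particular, $X/R$ is the largest intermediate factor that is essentially distal over $Y$.
\end{theorem}
\begin{proof}
If $\psi$ is essentially distal, then $\hat\phi$ sends every proximal measure on $R(\pi)$ to a measure on the diagonal. Hence $R\subseteq R(\phi)$.

Conversely, assume that $R\subseteq R(\phi)$ and let $\lambda\in\M_G^e(R(\psi))$. Choose an ergodic lift $\sigma$ of $\lambda$ to $R(\pi)$ and a point $w=(x_1,x_2)$ with orbit closure $\supp\sigma$. Let $w'=(x_1',x_2')$ be the minimal point given by Proposition \ref{pro:AuslanderEllis} for the factor map $R(\pi)\to Y$. Projecting the proximal measure from that proposition to the $i$-th coordinates, we see that $(x_i,x_i')$ lies in the support of a proximal measure in $\M_G(R(\pi))$. Thus $\hat{\phi}(w)=\hat{\phi}(w')$. This point is minimal and has orbit closure $\supp\lambda$. By Theorem \ref{the:minimalSupport}(ii) the map $\psi$ is essentially distal.
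\end{proof}

\section{Essential distality and measure distality}\label{sec:models}

In this section $G=\mathbb{Z}$, and measure preserving transformations are invertible and act on standard probability spaces. An action is \emph{strictly ergodic} if it is minimal and uniquely ergodic. An ergodic transformation is \emph{measure distal} if it is obtained from the trivial one by a countable transfinite succession of inverse limits and of \emph{isometric extensions}
\[(y,kH)\mapsto(Ty,c(y)kH).\]
Here $K$ is a compact metrizable group, $H$ is a closed subgroup, $c\colon Y\to K$ is measurable, and $K/H$ carries the image of the Haar measure. One can always choose $K$, $H$ and $c$ such that the group extension $(y,k)\mapsto(Ty,c(y)k)$ is ergodic. See \cite{Zim76} and \cite[Chapters 3, 9 and 10]{Gla03}.

Replacing $c$ by a \emph{cohomologous} function $(b\circ T)\,c\,b^{-1}$, with $b\colon Y\to K$ measurable, gives an isomorphic extension. The construction of distal models in \cite{Lin99} rests on making $c$ continuous in this way. For our purposes continuity at almost every point is enough. This can be achieved for every $K$ by the familiar device of moving the errors of an approximation to the top of a Rokhlin tower.

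\begin{lemma}\label{lem:cocycle}
Let $T$ be a minimal homeomorphism of $Y$ with an invariant measure $\nu$, and let $K$ be a compact metrizable group. Every Borel function $c\colon Y\to K$ is cohomologous to a function that is continuous at $\nu$-almost every point.
\end{lemma}
\begin{proof}
We may assume that $Y$ is infinite, so that $\nu$ has no atoms. Let $d_K$ be a bi-invariant metric on $K$. Let $B_0:=Y$, and let $B_1\supseteq B_2\supseteq\dots$ be closed balls around a point $y_0$ with null boundaries and positive radii tending to $0$. Starting from $c_0:=c$ we construct Borel functions $c_n$ and $b_n$ such that $c_n$ agrees outside $B_n$ with an almost everywhere continuous function, and
\[c_{n+1}=(b_n\circ T)\,c_n\,b_n^{-1},\qquad c_{n+1}=c_n\text{ outside }B_n,\qquad\int d_K(b_n,e)\,d\nu\leq2^{-n}.\]
Given $c_n$, use minimality to choose $N$ such that every orbit segment of length $N$ meets $B_{n+1}$. On $B_n$ we approximate $c_n$ by a step function whose level sets have null boundaries. This gives an almost everywhere continuous $f$ with $f=c_n$ outside $B_n$ and $\int d_K(f,c_n)\,d\nu\leq2^{-n}/N$. For $y\in Y$ let $k=k(y)<N$ be the least $k\geq0$ with $T^{-k-1}y\in B_{n+1}$, and set
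\[b_n(y):=f(T^{-1}y)\cdots f(T^{-k}y)\,\big(c_n(T^{-1}y)\cdots c_n(T^{-k}y)\big)^{-1}.\]
Bi-invariance gives $d_K(b_n,e)\leq\sum_{j=1}^Nd_K(f,c_n)\circ T^{-j}$ and hence the required estimate. For $y\notin B_{n+1}$ we have $k(Ty)=k(y)+1$, so that $b_n(Ty)=f(y)b_n(y)c_n(y)^{-1}$. Thus $c_{n+1}=f$ outside $B_{n+1}$, which completes the step.

For $y\neq y_0$ the sequence $c_n(y)$ is eventually constant. Its limit $c^*$ agrees with $c_n$ on the open set $Y\setminus B_n$ for each $n$, and is therefore continuous almost everywhere. The products $b_n\cdots b_0$ converge almost everywhere to some $b$, and $c^*=(b\circ T)\,c\,b^{-1}$ almost everywhere.
\end{proof}

\begin{theorem}\label{the:models}
An ergodic transformation is measure distal, if and only if it is isomorphic to a strictly ergodic and essentially distal action of $\mathbb{Z}$. This action can be chosen to be a tower of mean equicontinuous factor maps.
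\end{theorem}
\begin{proof}
Let $X$ be strictly ergodic and essentially distal. By Theorem \ref{the:structure} it is measure theoretically isomorphic to a minimal tower whose steps are topo-isomorphic or equicontinuous. With respect to an ergodic measure the former steps are isomorphisms and the latter are isometric extensions; see \cite[Section 3]{EK23} and \cite[Chapter 9]{Gla03}. Hence $X$ is measure distal.

For the converse we follow the measure theoretic tower. Inverse limits of strictly ergodic actions are strictly ergodic. By Proposition \ref{pro:basic} and Theorem \ref{the:Hauser} it therefore suffices to show the following. If $(Y,T)$ is strictly ergodic with invariant measure $\nu$, then every ergodic isometric extension of $(Y,\nu,T)$ is isomorphic over $Y$ to a strictly ergodic action $Z$ with factor maps $Z\to Y'\to Y$, the first equicontinuous and the second topo-isomorphic.

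Choose $K$, $H$ and $c$ such that the group extension is ergodic. By Lemma \ref{lem:cocycle} we may assume that $c$ is continuous almost everywhere. Let $\nu'$ be the image of $\nu$ under $y\mapsto(y,(c(T^ny))_{n\in\mathbb{Z}})$, and let $Y':=\supp\nu'\subseteq Y\times K^{\mathbb{Z}}$, on which we act by $T$ and the shift. If $c$ is continuous at each point of the orbit of $y$, then $y$ has only one preimage in $Y'$. This holds for $\nu$-almost every $y$. Thus $Y'\to Y$ is topo-isomorphic and $\nu'$ is the only invariant measure on $Y'$.

The zeroth $K$-coordinate is a continuous function on $Y'$ that agrees $\nu'$-almost everywhere with $c$. It defines a topological group extension $Y'\times K$ for which the product of $\nu'$ and the Haar measure is ergodic. By a theorem of Furstenberg \cite[Theorem 4.21]{EW11}, a compact group extension of a uniquely ergodic homeomorphism with this property is uniquely ergodic. Since the invariant measure has full support, $Y'\times K$ is also minimal. Its factor $Z:=Y'\times K/H$ has the required properties.
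\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
The Thue--Morse subshift is an equicontinuous extension of a topo-isomorphic extension of an odometer \cite[Example 11.3]{Hau24}. It is therefore essentially distal, although it is neither distal nor mean equicontinuous. Any Toeplitz subshift is a proximal extension of an odometer. By Proposition \ref{pro:basic} it is essentially distal, if and only if this extension is topo-isomorphic. So Toeplitz subshifts with positive entropy or with several ergodic measures (see \cite{Dow05}) are PI, but not essentially distal.
\end{example}

The last example shows that $\theta$ cannot be omitted from Theorem \ref{the:structure}. It is a substitution subshift with no factor strictly between it and its odometer. The absence of almost automorphic intermediate factors for substitutions is a known phenomenon; see \cite{BKY23} and the references there.

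\begin{example}\label{exa:extensionNeeded}
Let $X\subseteq\{0,1,2\}^{\mathbb{Z}}$ be the minimal subshift of the primitive substitution
\[\zeta\colon\quad0\mapsto0100,\qquad1\mapsto1021,\qquad2\mapsto2212.\]
Its four columns are the permutations $\mathrm{id}$, $(0\,1)$, $(1\,2)$ and $\mathrm{id}$. The word at the junction of $\zeta(a)\zeta(b)$ is again $ab$. Hence the two-letter words of $X$ are those that occur inside some $\zeta(a)$. Sorted by their position they form the sets
\[L_1:=\{01,10,22\},\qquad L_2:=\{10,02,21\},\qquad L_3:=\{00,21,12\}.\]
For each such word $ab$ there is a unique $\zeta$-fixed point $x^{ab}\in X$ that reads $ab$ at the coordinates $-1,0$. The distinct points $x^{00}$ and $x^{01}$ agree at all negative coordinates. They are thus proximal, and $X$ is infinite. By recognizability each $x\in X$ decomposes uniquely into blocks $\zeta^n(a)$ for every $n$. The position of the origin in these blocks defines a factor map $\pi\colon X\to Z$ onto the $4$-adic odometer \cite{Dek78}. The fibre $\pi^{-1}(0)$ consists of the points $x^{ab}$.

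\emph{$X$ is essentially distal.} The columns of $\zeta$ include the identity and generate all permutations of the alphabet. So $\zeta\times\zeta$ is a primitive substitution on the six pairs of distinct letters. Let $M\subseteq R(\pi)\setminus\Delta_X$ be its minimal subshift. Consider $(x,x')\in R(\pi)$ with $x_i\neq x_i'$ for some $i$. The blocks of level $n$ containing the coordinate $i$ are $\zeta^n(a)$ and $\zeta^n(a')$ with $a\neq a'$. Therefore the orbit closure of $(x,x')$ contains $M$. If $\pi(x)\notin\mathbb{Z}$, then these blocks exhaust all coordinates, and $(x,x')\in M$. Since $\mathbb{Z}$ is a Haar null set in $Z$, every invariant measure on $R(\pi)$ is carried by $\Delta_X\cup M$. As $M$ contains no proximal pair, $\pi$ is essentially distal. By Proposition \ref{pro:basic} so is $X$.

\emph{A closed invariant equivalence relation $R$ with $\Delta_X\neq R\subseteq R(\pi)$ equals $R(\pi)$.} By the above $R$ contains $M$, and hence all pairs over $Z\setminus\mathbb{Z}$. If $ab$ and $a'b'$ are distinct words in the same set $L_j$, then $(x^{ab},x^{a'b'})\in M$. Since $L_2$ meets both $L_1$ and $L_3$, all points of $\pi^{-1}(0)$ are $R$-equivalent, and the claim follows by invariance.

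\emph{$X$ is not a tower of mean equicontinuous factor maps.} Otherwise it is a tower $(X_\alpha)$ whose steps are topo-isomorphic or equicontinuous. Let $\alpha>0$ be least such that $X\to X_\alpha$ is injective. If $\alpha$ were a limit ordinal, then by compactness the fibre relation of some $X\to X_\beta$ with $\beta<\alpha$ would be contained in $\{(x,x');\,x_0=x_0'\}$, and by invariance it would be $\Delta_X$. So $\alpha$ is a successor, and there is a non-injective factor map $\phi$ on $X$ that is topo-isomorphic or equicontinuous.

In the first case $R(\phi)\subseteq P\subseteq R(\pi)$. Hence $R(\phi)=R(\pi)\supseteq M$, which is impossible as $M\cap P=\emptyset$. In the second case the fibres of $\phi$ are finite, because $X$ is expansive. Let $(x,x')\in R(\phi)$ and $t:=\pi(x')-\pi(x)$. The orbit closure of $(x,x')$ projects onto $X$, so for every $z\in X$ there is $z'$ with $\phi(z')=\phi(z)$ and $\pi(z')=\pi(z)+t$. Iterating this inside a finite fibre shows that $t$ has finite order. Since $Z$ is torsion free, we have $t=0$. Thus $R(\phi)\subseteq R(\pi)$, and again $R(\phi)=R(\pi)$. But $\phi$ is distal and $R(\pi)$ contains the proximal pair $(x^{00},x^{01})$, a contradiction.
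\end{example}

\end{document}
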